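\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\eps}{\varepsilon}

\title{A Dichotomy Theorem for Product-State Energies\\
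\large Every Local Dimension, Every Locality, and Nonnegative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complexity of minimizing the energy of a local Hamiltonian over
product states. The Hamiltonian is a nonnegative combination of interactions
from a fixed finite set, of any locality and any local dimension. Signed weights
are the special case of a set closed under negation. If the basic linear
programming relaxation is exact on every instance, the optimum can be computed
to additive error $\eps$ in time polynomial in the input size and $1/\eps$.
Otherwise it is $\NP$-hard to approximate within a constant fraction of the total
weight. The previous classification, by Kallaugher, Parekh, Thompson, Wang and
Yirka, treats two-qubit interactions with signed weights, and leaves restricted
weights and higher locality open. Our proof applies to all polynomial cost
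functions on a compact domain. It therefore also extends the
Thapper--\v{Z}ivn\'y dichotomy for finite-valued constraint satisfaction to
continuous domains.

The appendix carries the hardness statement over from product states to the true
ground energy, and records the questions that remain.
\end{abstract}

\tableofcontents

\section{Background and organization}

Let $\cS$ be a finite set of Hermitian matrices, each acting on one or more
systems of dimension $d$, called qudits. Placing members of $\cS$ on tuples of
distinct qudits, with nonnegative weights, produces a local Hamiltonian $H$. The
\emph{product-state problem} for $\cS$ asks for the least value of
$\langle\psi|H|\psi\rangle$ over product states $\psi$, that is, for the
mean-field energy of $H$. Weights of both signs are modelled by the set
$\cS\cup-\cS$. The aim is to determine the complexity of this problem for every
$\cS$.

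Following the classification of two-qubit ground-energy problems by Cubitt and
Montanaro~\cite{CM}, Kallaugher, Parekh, Thompson, Wang and Yirka~\cite{KPTWY}
classified the product-state problem for two-qubit interactions with signed
weights. It is in $\mathrm P$ when all interactions are $1$-local, and is
$\NP$-complete otherwise. Their Open Questions~2 and~3 ask for classifications
that take the allowed weights into account and that cover locality greater than
two. With nonnegative weights, hardness is known for particular interactions.
The Heisenberg interaction is treated in~\cite{KPTWY}, and Piddock~\cite{Pid}
proved constant-factor hardness for it and for Max-Cut with vectors of any fixed
dimension. Ground energies of positive-weight two-qubit families are studied
in~\cite{PM,MS}. When all interactions are diagonal, the problem is a
finite-valued constraint satisfaction problem. Thapper and
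\v{Z}ivn\'y~\cite{TZ} proved that every such problem on a finite domain is solved
by its basic linear program or is $\NP$-hard; the signed case is due to Jonsson
and Krokhin~\cite{JK}. On continuous domains, sufficient conditions for
tractability are known~\cite{Bach,BMV}, but we know of no corresponding
dichotomy for polynomial costs.

This paper answers the questions on weights and on locality together, for every
$d$. In the basic relaxation, each term chooses a joint distribution of pure
states for its qudits, subject only to consistency of the one-qudit
distributions. We separate the \emph{exact case}, in which the relaxation has the
correct value on every instance, from the \emph{gap case}. The exact case is in
$\mathrm P$. In the gap case we show that a single instance with a gap already
makes the problem $\NP$-hard to approximate within a constant fraction of the
total weight. These statements are Theorem~\ref{thm:main} and
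Corollary~\ref{cor:quantum}. Corollary~\ref{cor:explicit} makes the criterion
explicit for signed weights and for a single symmetric two-qudit interaction.

The strategy resembles that of Xia's work on Boolean Holant problems~\cite{Xia}. There
one fixes all, and only, the low-arity functions that gadgets can produce. This
collection is used twice: as a supply of tools, and as a restriction, which Xia
calls self-discipline, because nothing outside it can be produced. Arity is
lowered by contractions that keep two prescribed parts nonzero, and a minimal
counterexample is refuted because its one-step reductions are too regular. We
take analogous steps in continuous optimization. Our auxiliaries
are one-qudit states in place of binary matrices (Section~\ref{sec:constants}).
Contraction with them reduces an interaction of any arity to a bilinear form that
still couples two fluctuating arguments (Section~\ref{sec:covers}). Our minimal
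counterexample is a definable set of least dimension (Section~\ref{sec:gap}).
Section~\ref{sec:exact} disposes of the exact case, and
Appendix~\ref{sec:appendix} turns to ground states.

\section{Preliminaries and reductions}

\subsection{Interactions, instances, and the basic relaxation}

Throughout, $D\subset\R^p$ is a nonempty compact set and $\Gamma$ is a finite set
of multilinear forms $f:(\R^p)^r\to\R$, of arities $1\le r\le k$. Neither is part
of the input. In the product-state problem, $\R^p$ is the space of Hermitian
$d\times d$ matrices, $D$ is the set of rank-one projectors, and each $h\in\cS$
contributes the form
\begin{equation}\label{eq:form}
 f_h(\rho_1,\ldots,\rho_r)=\tr\bigl(h\,(\rho_1\otimes\cdots\otimes\rho_r)\bigr).
\end{equation}

An \emph{instance} on a finite variable set $V$ is a sum of terms
\[
 I(x)=\sum_t w_t\,f_t(x_{v_{t,1}},\ldots,x_{v_{t,r_t}}),
\]
with $f_t\in\Gamma$ and nonnegative rational weights of total at most one. It is
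\emph{plain} if no term repeats a variable. Write $\opt_X(I)$ for the minimum of
$I$ over $X^V$. The problem $\operatorname{Min}(D,\Gamma)$ takes a plain instance
$I$, a rational $\theta$, and an integer $1/\eps$ in unary. It asks to
distinguish $\opt_D(I)\le\theta$ from $\opt_D(I)\ge\theta+\eps$. After rescaling,
this is the usual formulation with polynomially bounded weights and an
inverse-polynomial promise gap.

A \emph{relaxed solution} of a plain instance consists of a probability measure
$\mu_v$ on $D$ for each variable, and a probability measure $\nu_t$ on $D^{r_t}$
for each term, such that the $j$th marginal of $\nu_t$ is $\mu_{v_{t,j}}$.
Different terms have separate measures, even when they involve the same
variables. Put
\[
 \LP(I)=\inf\sum_t w_t\int f_t\,d\nu_t ,
\]
where the infimum is over relaxed solutions. Point masses show that
$\LP(I)\le\opt_D(I)$.

\subsection{Gadgets, penalties, and an established hardness result}

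The proof passes through several auxiliary domains. A \emph{language} is a pair
$(X,\cF)$, where $X$ is a nonempty compact subset of a Euclidean space and $\cF$
is a possibly infinite family of Lipschitz functions $X^r\to\R$, $r\ge1$. Its
instances are defined as above and need not be plain.

\begin{definition}
A language $(X,\cF)$ is \emph{hard} if there are a finite $\cF_0\subseteq\cF$ and
$\delta>0$ for which the following problem is $\NP$-hard under polynomial-time
many-one reductions: given an instance $I$ over $\cF_0$ and a rational $\theta$,
distinguish $\opt_X(I)\le\theta$ from $\opt_X(I)\ge\theta+\delta$.
\end{definition}

\begin{theorem}[Hardness of Max-Cut, \cite{Has}]\label{thm:maxcut}
There is $\delta>0$ such that, given a graph and a rational $\theta$, it is
$\NP$-hard to distinguish whether the largest cut contains at least a fraction
$\theta$ of the edges or at most a fraction $\theta-\delta$.
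\end{theorem}

All our reductions have one shape. For each fixed $\eps>0$ we give a constant
$\lambda>0$ and a polynomial-time map $I\mapsto(I',\kappa)$ with
$|\opt(I)-\lambda\opt(I')-\kappa|\le\eps$. The choice $\eps=\delta/4$ then
transfers hardness. Since $\eps$ is a constant, the finitely many real numbers
occurring in a gadget may be replaced by fixed rational approximations. The
factor $\lambda$ restores total weight at most one.

A function $g:X^r\to\R$ is \emph{available} in $(X,\cF)$ if
\[
 g(x)=\kappa+\min_{u\in X^s}F(x,u),
\]
where $\kappa\in\R$ and $F$ is a finite nonnegative real combination of terms.
Available functions are Lipschitz. They are closed under nonnegative
combinations, substitution of variables, and minimization over a variable. A set
$Y\subseteq X^m$ is \emph{definable} if there is a finite chain
$X^m=Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_j=Y$ in which each $Y_i$ is the set
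of minimizers on $Y_{i-1}$ of an available function. Definable sets are nonempty
and compact.

\begin{lemma}[Penalties]\label{lem:penalty}
For every definable $Y\subseteq X^m$ and every $\eta>0$ there is an available
function $\Phi$ with $\Phi=0$ on $Y$ and $\Phi\ge\dist(\cdot,Y)-\eta$ on $X^m$.
\end{lemma}

\begin{proof}
Induct on the length of the chain, starting with $\Phi=0$. Let $Y$ be the set of
minimizers of $F$ on the preceding set $Y'$, with minimum value $\mu$. Put
$\psi=\dist(\cdot,Y)-\eta/2$. On $Y'$ we have $F-\mu\ge0$, and $F-\mu$ is bounded
away from zero on the compact subset where $\psi\ge0$. Hence
$M(F-\mu)>\psi$ on $Y'$ for some $M>0$. By compactness, this inequality persists
within some distance $\rho>0$ of $Y'$. Let $R>0$ be an upper bound for
$\psi-M(F-\mu)$ on $X^m$. Take a penalty $\Phi'$ for $Y'$ with error
$\eta'=\min\{\rho/2,\ \rho\eta/(4R)\}$, and set
\[
 \Phi=M(F-\mu)+\frac{2R}{\rho}\,\Phi'.
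\]
This function vanishes on $Y$. Within distance $\rho$ of $Y'$ it is at least
$\psi-\eta/2$. Elsewhere it is at least $\psi-R+(2R/\rho)(\rho-\eta')\ge\psi$.
\end{proof}

\begin{lemma}[Passing to a definable domain]\label{lem:transfer}
Let $Y\subseteq X^m$ be definable in $(X,\cF)$, let $(A,\cG)$ be a language, and
let $\pi:Y\to A$ be a surjection. Suppose that for each $g\in\cG$ the function
$g(\pi y_1,\ldots,\pi y_r)$ is the restriction to $Y^r$ of an available function
on $X^{mr}$. If $(A,\cG)$ is hard, then so is $(X,\cF)$.
\end{lemma}

\begin{proof}
Fix a finite subfamily of $\cG$ witnessing hardness, with arities at most $r_0$.
Let $g'$ be the available function associated with a member $g$. Choose $\Lambda$
so that every $g'$ is $\Lambda$-Lipschitz in each of its arguments from $X^m$.
With $\Phi$ from Lemma~\ref{lem:penalty}, replace $g$ by
\[
 \widetilde g(y_1,\ldots,y_r)=g'(y_1,\ldots,y_r)+\Lambda\sum_{j=1}^r\Phi(y_j).
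\]
On assignments with values in $Y$, the new instance agrees with the old one
composed with $\pi$. Given any assignment with values in $X^m$, move each variable
to a nearest point of $Y$. This increases each $\widetilde g$ by at most
$\Lambda r_0\eta$. The two optima therefore differ by at most $\Lambda r_0\eta$,
which can be made arbitrarily small. Finally, expand each occurrence of
$\widetilde g$ into its gadget, with private auxiliary variables.
\end{proof}

\subsection{Mixed states and repeated arguments}

Let $K=\conv D$. For product states this is the set of density matrices. A plain
instance is affine in each variable, so it has the same optimum over $D$ and
over $K$.

Given any instance $I$ over $\Gamma$ and an integer $N\ge k$, define a plain
instance $I_N$ on $V\times\{1,\ldots,N\}$ as follows. Replace each term
$f(x_{v_1},\ldots,x_{v_r})$ by the average of
$f(x_{v_1,j_1},\ldots,x_{v_r,j_r})$ over all tuples of pairwise distinct indices
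$j_1,\ldots,j_r$. Write $\bar x_v=N^{-1}\sum_jx_{v,j}$. The average over
\emph{all} index tuples is $f(\bar x_{v_1},\ldots,\bar x_{v_r})$, and a fraction
at most $k^2/(2N)$ of the tuples contain a repetition. Consequently, if the
values $x_{v,j}$ lie in a set on which every $|f|$ is at most $R$, then
\begin{equation}\label{eq:cloud}
 |I_N(x)-I(\bar x)|\le k^2R/N.
\end{equation}

\begin{lemma}[Removing repetitions]\label{lem:cloud}
We have $\opt_K(I)-k^2R/N\le\opt_D(I_N)\le\opt_K(I)$, where $R$ bounds the forms
on $D$. Hence, if the language $(K,\Gamma)$ is hard, then
$\operatorname{Min}(D,\Gamma)$ is $\NP$-hard for some constant $\eps>0$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:cloud}, since $\bar x_v\in K$. For the
second, take an optimal $x\in K^V$. Draw the $x_{v,j}$ independently from
distributions on $D$ with means $x_v$. The expected value of $I_N$ is $I(x)$. A
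sufficiently large constant $N$ gives the reduction.
\end{proof}

\subsection{Available constants and the two cases}\label{sec:constants}

Write $\Gamma[K]$ for the family of functions of positive arity obtained from
$\Gamma$ by fixing any set of arguments, possibly empty, at points of $K$. In
general these functions cannot be simulated. The next proposition cuts the domain
down to a set on which they can. Part~(2) says that its points are tools, and
part~(1) says that no other point is ever needed.

\begin{proposition}[All and only the available constants]\label{prop:core}
There are a compact convex set $\widehat K$ spanning a finite-dimensional space
$E$, and a multilinear form $\widehat f$ on $E$ for each $f\in\Gamma$, of the same
arity as $f$, with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every instance has the same optimum in $(K,\Gamma)$ and in
 $(\widehat K,\widehat\Gamma)$.
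\item If $(\widehat K,\widehat\Gamma[\widehat K])$ is hard, then $(K,\Gamma)$ is hard.
\item The unary members of $\widehat\Gamma[\widehat K]$ span the dual space $E^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose the constants. Consider all pairs consisting of an instance
$F(y_1,\ldots,y_n;u_1,\ldots,u_s)$ over $\Gamma$, with $n,s\ge0$, and a tuple
$(i_1,\ldots,i_n)$ of positive integers. There are countably many such pairs.
Enumerate them. For the $j$th pair, define a function on the compact space
$K^{\mathbb N}$ by
\[
 F_j(c)=F(c_{i_1},\ldots,c_{i_n};c_{l_1},\ldots,c_{l_s}).
\]
Here $l_1,\ldots,l_s$ are distinct indices that differ from $i_1,\ldots,i_n$ and
do not occur in $F_1,\ldots,F_{j-1}$. Let $C_0=K^{\mathbb N}$, and let $C_j$ be the
set of minimizers of $F_j$ on $C_{j-1}$. The intersection $C=\bigcap_jC_j$ is
nonempty and compact. Fix $c^*\in C$, and let $K'$ be the closed convex hull of
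the coordinates of $c^*$.

Changing the coordinates $l_1,\ldots,l_s$ does not affect membership in
$C_{j-1}$. So for $c\in C$, the value $F_j(c)$ is the minimum of
$F(c_{i_1},\ldots,c_{i_n};u)$ over $u\in K^s$. Moreover, $F_j$ is constant on $C$,
and for $c=c^*$ the minimum is attained at coordinates of $c^*$. Thus, for every
pair in the enumeration and every $c\in C$,
\begin{equation}\label{eq:discipline}
 \min_{u\in K^s}F(c_{i_1},\ldots,c_{i_n};u)
 =\min_{u\in (K')^s}F(c^*_{i_1},\ldots,c^*_{i_n};u).
\end{equation}
The case $n=0$ proves (1) for $K'$.

Next we prove (2) for $K'$. A hard finite subfamily of $\Gamma[K']$ involves
finitely many points of $K'$. Approximate these by rational convex combinations
of $c_1^*,\ldots,c_n^*$, for a suitable fixed $n$, and expand by multilinearity.
It follows that the right-hand side of \eqref{eq:discipline}, with $i_a=a$, is
$\NP$-hard to approximate within a constant as $F$ varies. Denote this value by
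$\omega(F)$. The functions $y\mapsto F(y;u)$ have a common Lipschitz constant
$\Lambda$, because the total weight is at most one.

Fix $\eta>0$. By compactness, there is $j$ such that the projection of $C_j$ to
the first $n$ coordinates lies within distance $\eta$ of the projection of $C$.
For some $m\ge n$, the set $C_j$ is the cylinder over a definable set
$Y\subseteq K^m$. Take $\Phi$ from Lemma~\ref{lem:penalty} for $Y$ and $\eta$,
and consider
\[
 F(y_1,\ldots,y_n;u)+\Lambda\Phi(y_1,\ldots,y_m).
\]
At $y=(c_1^*,\ldots,c_m^*)$, the minimum over $u\in K^s$ is $\omega(F)$. For
arbitrary $y$, some $c\in C$ has its first $n$ coordinates within distance
$\dist(y,Y)+\eta\le\Phi(y)+2\eta$ of $(y_1,\ldots,y_n)$. By
\eqref{eq:discipline}, the displayed function is then at least
$\omega(F)-2\Lambda\eta$. Expanding the fixed gadget $\Phi$ gives the required
reduction to $(K,\Gamma)$.

Finally, let $E'$ be the span of $K'$, and let $E_0\subseteq E'$ be the common
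kernel of the unary members of $\Gamma[K']$. Since $K'$ spans $E'$, every form
vanishes when one argument lies in $E_0$ and the others lie in $E'$. The forms
therefore descend to $E=E'/E_0$. Let $\widehat K$ be the image of $K'$. Passing to
the quotient changes no value of any instance, with or without constants, and it
gives (3).
\end{proof}

We now divide the problem into two cases. In the \emph{exact case},
$\LP(I)=\opt_D(I)$ for every plain instance. In the \emph{gap case}, some plain
instance has $\LP(I)<\opt_D(I)$.

\section{The exact case: discretization and linear programming}\label{sec:exact}

Call $(D,\Gamma)$ \emph{effective} if the forms have algebraic coefficients and,
in time polynomial in $1/\eta$, one can list a finite set $D_\eta$ of rational
points at Hausdorff distance at most $\eta$ from $D$. For pure states of a fixed
dimension, take the projectors onto the nonzero vectors of a grid of mesh
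proportional to $\eta$ in a bounded box.

\begin{proposition}\label{prop:easy}
If $(D,\Gamma)$ is effective, then $\operatorname{Min}(D,\Gamma)$ is in $\NP$, and
$\LP(I)$ can be computed to additive error $\eps$ in time polynomial in the size
of $I$ and $1/\eps$.
\end{proposition}

\begin{proof}
There are Borel maps $D\to D_\eta$ and $D_\eta\to D$ that move each point by at
most $\eta$. Applying one such map to all arguments changes each term by
$O(\eta)$. It also preserves the marginal conditions of a relaxed solution. Thus
replacing $D$ by $D_\eta$ changes both $\opt$ and $\LP$ by $O(\eta)$. Take $\eta$
to be a small constant multiple of $\eps$. An assignment from $D_\eta$ is an
$\NP$ witness. The relaxation over $D_\eta$ is a linear program with at most
$|D_\eta|^k$ unknowns per term. After rounding its objective coefficients, it can
be solved in polynomial time.
\end{proof}

The exact case contains more than $1$-local interactions. In the following two
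examples, $(x,y,z)$ is the Bloch vector of a qubit and $X,Z$ are Pauli matrices.

\begin{example}
For $\cS=\{-Z\otimes Z,\ Z,\ -Z,\ -X\}$, moving a Bloch vector to
$(\sqrt{1-z^2},0,z)$ increases no term. Given a relaxed solution, choose every
$z_v$ as the same random quantile of its marginal distribution. This coupling
maximizes every expectation $\mathbb E[z_uz_v]$, so the relaxation is exact.

For $\cS=\{-X\otimes X-Z\otimes Z,\ Z,\ -Z,\ -X\}$, the same move again increases
no term. It turns the two-qubit term into $-zz'-\sqrt{(1-z^2)(1-z'^2)}$. This
function is convex, since its negative is the largest $c$ for which
$\left(\begin{smallmatrix}1&z&z'\\z&1&c\\z'&c&1\end{smallmatrix}\right)$ is
positive semidefinite. The one-qubit terms are also convex in $z$. Replacing each
$z_v$ by its mean shows that the relaxation is exact.
\end{example}

\section{Symmetric covers and the recovery of signs}\label{sec:covers}

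This section and the next assume the gap case. We first turn the gap into a
gadget with a finite symmetry group. The symmetry then supplies the negative
weights that the problem does not allow directly. Finally, contraction with
constants reduces the problem to one about distances in a normed space.

\subsection{From a gap to a symmetric cover}

\begin{lemma}\label{lem:cover}
Let $I$ be a plain instance with $\LP(I)<\opt_D(I)$. There are a finite group $G$
and elements $\pi_{t,j}\in G$ such that the instance
\begin{equation}\label{eq:cover}
 J(x)=\frac1{|G|}\sum_{g\in G}\sum_t w_t\,
 f_t\bigl(x_{v_{t,1},\,\pi_{t,1}g},\ldots,x_{v_{t,r_t},\,\pi_{t,r_t}g}\bigr)
\end{equation}
on the variable set $V\times G$ satisfies $\opt_K(J)<\opt_K(I)$.
\end{lemma}

\begin{proof}
Take a relaxed solution of value less than $\opt_D(I)=\opt_K(I)$. Push it forward
to a sufficiently fine finite net in $D$, preserving the strict inequality. The
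relaxed solutions on this net form a rational polytope. We may therefore assume
that all probabilities are multiples of $1/n$ for some integer $n$.

List $\mu_v$ as the uniform distribution on $a_{v,1},\ldots,a_{v,n}$, with
repetitions, and list $\nu_t$ similarly as $n$ tuples. By the marginal conditions,
there are permutations $\pi_{t,j}\in S_n$ such that the $j$th entry of the $i$th
tuple is $a_{v_{t,j},\,\pi_{t,j}(i)}$. Take $G=S_n$ and $x_{v,g}=a_{v,g(1)}$. For
uniform $g$, the index $g(1)$ is uniform. Hence $J(x)$ equals the value of the
relaxed solution.
\end{proof}

For $\gamma\in G$ define $x^\gamma$ by $(x^\gamma)_{v,g}=x_{v,g\gamma}$. Then
$J(x^\gamma)=J(x)$.

Now apply Proposition~\ref{prop:core}. By part~(1), the inequality
$\opt(J)<\opt(I)$ also holds over $\widehat K$. For the rest of this section we
omit the hats. Thus $K$ spans $E$, and we work in the language $(K,\Gamma[K])$.

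\subsection{Fixed barycentres and both signs}

By Proposition~\ref{prop:core}(3), choose a basis $\ell_1,\ldots,\ell_e$ of $E^*$
among the unary members of $\Gamma[K]$. Start with the minimizers of $J$ in
$K^{V\times G}$. Then minimize, one after another, the functions
\[
 \sum_{g\in G}\ell_i(x_{v,g})\qquad(v\in V,\ 1\le i\le e).
\]
Let $X$ be the resulting definable set. Every function used is invariant under
the maps $x\mapsto x^\gamma$, so $X$ is invariant too. Each of these functions is
constant on $X$. Therefore the barycentre
\[
 m_v=\frac1{|G|}\sum_{g\in G}x_{v,g}\in K
\]
is the same for all $x\in X$. Define the \emph{fluctuations}
$\xi_{v,g}(x)=x_{v,g}-m_v$. On $X$ they satisfy
\begin{equation}\label{eq:sumzero}
 \sum_{g\in G}\xi_{v,g}(x)=0\qquad(v\in V).
\end{equation}
Let $\cF_X$ be the family of restrictions to powers of $X$ of the functions
available in $(K,\Gamma[K])$. It is closed under nonnegative combinations and
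addition of constants.

\begin{lemma}[Both signs]\label{lem:signs}
For all $v,v'\in V$ and $g,g'\in G$, the family $\cF_X$ contains
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $x\mapsto\ell(\xi_{v,g}(x))$, for every $\ell\in E^*$;
\item $(x,x')\mapsto\pm Q(\xi_{v,g}(x),\xi_{v',g'}(x'))$, for every binary
 $Q\in\Gamma[K]$, regarded as a bilinear form on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\ell_i(\xi_{v,g})$ differs from $\ell_i(x_{v,g})$ by a constant.
By \eqref{eq:sumzero}, its negative is $\sum_{\gamma\ne g}\ell_i(\xi_{v,\gamma})$.
Thus $\cF_X$ contains both signs of each basis functional, which proves (1).

Abbreviate $\xi=\xi_{v,g}(x)$ and $\xi'=\xi_{v',g'}(x')$. Bilinearity gives
\[
 Q(\xi,\xi')=Q(x_{v,g},x'_{v',g'})-Q(\xi,m_{v'})-Q(m_v,\xi')-Q(m_v,m_{v'}).
\]
The first summand is a term, the next two are supplied by (1), and the last is
constant. This proves (2) with the plus sign. By \eqref{eq:sumzero},
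$-Q(\xi,\xi')=\sum_{\gamma\ne g}Q(\xi_{v,\gamma}(x),\xi')$, which gives the minus
sign.
\end{proof}

\subsection{A nonzero binary contraction}

\begin{lemma}[Two fluctuations survive]\label{lem:contraction}
For every $x\in X$ there are a binary $Q\in\Gamma[K]$ and indices $(v,g)$,
$(v',g')$ with $Q(\xi_{v,g}(x),\xi_{v',g'}(x))\ne0$.
\end{lemma}

\begin{proof}
Suppose that all these values vanish. Substitute $x_{v,g}=m_v+\xi_{v,g}$ in
\eqref{eq:cover} and expand by multilinearity. The summands with no fluctuation
add up to $I(m)$. Consider those with exactly one fluctuation, for a fixed term
$t$ and slot $j$. As $g$ runs through $G$, so does $\pi_{t,j}g$, and these
summands cancel by \eqref{eq:sumzero}.

In a summand with at least two fluctuations, keep two of them. Write each of the
others as the difference $x_{v,g}-m_v$ of two points of $K$. The summand becomes a
signed sum of values $Q(\xi,\xi')$ with $Q\in\Gamma[K]$, and so it is zero.

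It follows that $\opt(J)=J(x)=I(m)\ge\opt(I)$, contrary to Lemma~\ref{lem:cover}.
\end{proof}

This is where the restriction to available constants matters. The arguments
frozen in the proof come from an optimal solution over which we have no control.
Proposition~\ref{prop:core} guarantees that they are nevertheless available.

\begin{definition}
Let $A$ be a compact subset of a finite-dimensional normed space $U$. The
\emph{distance language} $(A,\cH)$ consists of all linear functionals on $U$, the
unary functions $z\mapsto-\|z-w\|$ for $w\in U$, and the binary function
$(z,z')\mapsto-\|z-z'\|$.
\end{definition}

\begin{proposition}\label{prop:distance}
There is a distance language $(A,\cH)$ with $|A|\ge2$ whose hardness implies the
hardness of $(K,\Gamma[K])$.
\end{proposition}

\begin{proof}
Fix $x_0\in X$, and take $Q$, $(v,g)$ and $(v',g')$ from
Lemma~\ref{lem:contraction}. Put $\alpha=\xi_{v,g}$ and $\beta=\xi_{v',g'}$. Since
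$X$ is invariant, $\alpha(X)$ contains every $\xi_{v,\gamma}(x_0)$, and $\beta(X)$
contains every $\xi_{v',\gamma}(x_0)$. By \eqref{eq:sumzero}, both sets have $0$ in
their convex hulls. Define a seminorm on $E$ by
\[
 \|z\|=\max_{y,y'\in X}Q\bigl(z,\beta(y)-\beta(y')\bigr).
\]
The functional $Q(\alpha(x_0),\cdot)$ is nonzero at $\beta(x_0)$ and vanishes at
$0\in\conv\beta(X)$. It is therefore nonconstant on $\beta(X)$, and
$\|\alpha(x_0)\|>0$.

Let $U$ be the quotient of $E$ by the kernel of the seminorm. Let $A$ be the image
of $\alpha(X)$ in $U$. The set $A$ contains a nonzero point and has $0$ in its
convex hull, so $|A|\ge2$.

Pull the members of $\cH$ back along the surjection $X\to A$. The linear
functionals belong to $\cF_X$ by Lemma~\ref{lem:signs}(1). For $w\in E$ we have
\begin{align*}
 -\|\alpha(x)-w\|&=\min_{y,y'\in X}Q\bigl(\alpha(x)-w,\ \beta(y')-\beta(y)\bigr),\\
 -\|\alpha(x)-\alpha(x')\|&=\min_{y,y'\in X}
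 Q\bigl(\alpha(x)-\alpha(x'),\ \beta(y')-\beta(y)\bigr).
\end{align*}
After expansion, each function being minimized is a sum of functions from
Lemma~\ref{lem:signs}. All the pullbacks are thus available in $(X,\cF_X)$. Apply
Lemma~\ref{lem:transfer} twice, first from $(A,\cH)$ to $(X,\cF_X)$ and then from
$(X,\cF_X)$ to $(K,\Gamma[K])$.
\end{proof}

\section{The gap case: a complete proof}\label{sec:gap}

It remains to show that every distance language $(A,\cH)$ with $|A|\ge2$ is hard.
On a two-point domain, the function $-\|z-z'\|$ is a multiple of the cut function.
So we look for a definable subset of $A$ with exactly two points. If $\conv A$ is
a polytope, linear functionals isolate an edge. For a round domain they isolate
only single points, and a further argument is needed.

\subsection{How a minimal counterexample fills its boundary}

Let $n\ge1$ be the least affine dimension of a definable subset of $A$ with at
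least two points. Call a definable subset of this dimension \emph{minimal}. For a
minimal set $B$, the interior and boundary of $\conv B$ are taken in the affine
hull of $B$.

\begin{lemma}\label{lem:boundary}
If $B$ is minimal and $P=\conv B$, then $\partial P\subseteq B$.
\end{lemma}

\begin{proof}
Let $z\in\partial P$. Some linear functional is nonconstant on $P$ and attains its
minimum over $P$ at $z$. Its set of minimizers on $B$ is definable and has
dimension less than $n$, so it is a single point $b$. The minimizers on $P$ form
the convex hull of the minimizers on $B$. Hence $z=b\in B$.
\end{proof}

\begin{lemma}[Distances are affine on the boundary]\label{lem:affine}
Let $B$ be minimal and $P=\conv B$. For every interior point $w$ of $P$, the
function $z\mapsto\|z-w\|$ agrees on $\partial P$ with an affine function.
\end{lemma}

\begin{proof}
For $z\in P$ let
\[
 \phi(z)=\max\Bigl\{\sum_i\lambda_i\|b_i-w\| :\
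 b_i\in B,\ \lambda_i\ge0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_ib_i=z\Bigr\}.
\]
The maximum is attained, since the convex hull of the compact set
$\{(b,\|b-w\|):b\in B\}$ is compact. The function $\phi$ is concave and $w$ is
interior. So there is an affine function $a$ with $a\ge\phi$ on $P$ and
$a(w)=\phi(w)$. In particular, $a(b)\ge\|b-w\|$ for $b\in B$. Also $a(w)>0$,
because $w$ is a convex combination of points of $\partial P$, which lie in $B$ and
differ from $w$.

Consider the contact set
\[
 B'=\{b\in B: a(b)=\|b-w\|\}.
\]
A combination attaining $\phi(w)=a(w)$ gives positive weight only to points of
$B'$. Thus $w\in\conv B'$. In particular $B'$ is nonempty, so it is the set of
minimizers on $B$ of the available function $a(z)-\|z-w\|$. Since $a(w)>0$, we
have $w\notin B'$, and therefore $|B'|\ge2$. It follows that $B'$ is minimal. With
$P'=\conv B'$, Lemma~\ref{lem:boundary} gives $\partial P'\subseteq B'$.

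The convex function $\|z-w\|-a(z)$ is nonpositive on $B$, hence on $P$, and it is
negative at $w$. Every other interior point of $P$ lies strictly between $w$ and a
point of $P$, so the function is negative throughout the interior. Consequently
$B'\subseteq\partial P$.

We now have two $n$-dimensional convex bodies $P'\subseteq P$ with
$\partial P'\subseteq\partial P$. A ray from an interior point of $P'$ meets each
boundary exactly once, and therefore meets both at the same point. Hence $P'=P$,
and $\partial P=\partial P'\subseteq B'$.
\end{proof}

\subsection{The distance contradiction in dimension at least two}

\begin{theorem}\label{thm:twopoints}
In a distance language with $|A|\ge2$, some two-point subset of $A$ is definable.
The language is hard.
\end{theorem}

\begin{proof}
Let $B$ be minimal and $P=\conv B$. Suppose that $n\ge2$. Choose affinely
independent points $b_0,\ldots,b_n\in\partial P$, and let
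$\lambda_0,\ldots,\lambda_n$ be the corresponding barycentric coordinates. By
Lemma~\ref{lem:affine},
\[
 \|z-w\|=\sum_i\lambda_i(z)\,\|b_i-w\|
\]
for $z\in\partial P$ and interior $w$. By continuity, the identity also holds for
$w\in\partial P$. Apply it once more to each $\|w-b_i\|$. For $z,w\in\partial P$
this gives
\[
 \|z-w\|=\sum_{i,j}\lambda_i(z)\lambda_j(w)\,\|b_i-b_j\|.
\]
The right-hand side is symmetric in $z,w$, and it vanishes when $z=w$. Therefore
\[
 -2\|z-w\|=\sum_{i,j}\bigl(\lambda_i(z)-\lambda_i(w)\bigr)
 \bigl(\lambda_j(z)-\lambda_j(w)\bigr)\,\|b_i-b_j\|.
\]
The functions $\lambda_i$ are affine, so $\|z-w\|\le M\|z-w\|^2$ for a constant
$M>0$. Distinct points of $\partial P$ are thus at distance at least $1/M$. But
$\partial P$ is compact, and it is infinite when $n\ge2$. This is a contradiction.

Hence $n=1$, and $P$ is a segment with endpoints $b_0,b_1\in B$. The minimizers of
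$-\|z-(b_0+b_1)/2\|$ on $B$ are exactly $b_0$ and $b_1$. On this definable set,
$-\|z-z'\|$ equals $-\|b_0-b_1\|$ when $z\ne z'$ and is zero otherwise.
Theorem~\ref{thm:maxcut} and Lemma~\ref{lem:transfer} show that $(A,\cH)$ is hard.
\end{proof}

\subsection{Conclusion for the two cases}

\begin{theorem}[Dichotomy]\label{thm:main}
Let $D\subset\R^p$ be nonempty and compact, and let $\Gamma$ be a finite set of
multilinear forms.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In the exact case, if $(D,\Gamma)$ is effective, then $\opt_D(I)$ can be
 computed for plain instances to additive error $\eps$ in time polynomial in the
 size of $I$ and $1/\eps$.
\item In the gap case, the language $(\conv D,\Gamma)$ is hard, and
 $\operatorname{Min}(D,\Gamma)$ is $\NP$-hard for some constant $\eps>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~(1) is Proposition~\ref{prop:easy}. In the gap case,
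Theorem~\ref{thm:twopoints} and Proposition~\ref{prop:distance} show that
$(\widehat K,\widehat\Gamma[\widehat K])$ is hard. Proposition~\ref{prop:core}(2)
transfers this to $(\conv D,\Gamma)$, and Lemma~\ref{lem:cloud} transfers it to
plain instances over $D$.
\end{proof}

\begin{corollary}[Product states]\label{cor:quantum}
Let $\cS$ be any finite set of qudit interactions with algebraic entries. Its
product-state problem with nonnegative weights is in $\mathrm P$ if the basic
relaxation is exact on all instances. Otherwise it is $\NP$-complete, and remains
$\NP$-hard when the promise gap is a constant fraction of the total weight.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:easy} to the forms
\eqref{eq:form}.
\end{proof}

\begin{corollary}[Two explicit criteria]\label{cor:explicit}
For every local dimension, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
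\item With signed weights and any locality, the exact case occurs if and only if
 every member of $\cS$ is $1$-local, that is, a sum of one-qudit operators.
\item For a single two-qudit interaction $h$ invariant under exchange of the
 qudits, with nonnegative weights, the exact case occurs if and only if some
 state $\psi\otimes\psi$ minimizes the energy of $h$ among product states.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If each $f_h$ is a sum of unary functions, the value of a relaxed solution
depends only on the measures $\mu_v$. Independent sampling from these measures
shows exactness.

Suppose that $h$ is not $1$-local. Pure states span the Hermitian matrices, so
$f=f_h$ is not a sum of unary functions on $D^r$. Some mixed second difference is
then nonzero. That is, for two slots and fixed values $c$ of the others,
\[
 f(a,b,c)+f(a',b',c)\ne f(a,b',c)+f(a',b,c).
\]
The two sides give two measures with the same marginals and different integrals.
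Consider the instance $\frac12f+\frac12(-f)$, with both terms on the same
variables. Its optimum is zero. Give the term $f$ the measure with the smaller
integral, and give $-f$ the other. The resulting relaxed solution has negative
value.

(2) Let $f=f_h$, and let $\mu=f(a,b)$ be its minimum on $D^2$. If the minimum is
attained with $a=b$, the constant assignment minimizes every term, and the
relaxation is exact. Suppose it is not. For a density matrix
$\rho=\sum_ip_ia_i$, with $a_i\in D$ and $p_i>0$, we have
$f(\rho,\rho)=\sum_{i,j}p_ip_jf(a_i,a_j)>\mu$. By compactness,
$\min_{\rho}f(\rho,\rho)>\mu$. Let $I$ be the single term $f(x,x)$. By
Lemma~\ref{lem:cloud}, $\opt_D(I_N)>\mu$ for large $N$. On the other hand, giving
each term the uniform measure on $\{(a,b),(b,a)\}$ shows that $\LP(I_N)\le\mu$.
\end{proof}

\begin{corollary}[Polynomial costs]\label{cor:poly}
Let $D\subset\R^q$ be nonempty and compact, and let $\Gamma$ be a finite set of
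real polynomial functions on powers of $D$. Allow repeated variables in
instances, and form the relaxation after merging the repeated arguments of each
term. If the relaxation is not always exact, the optimum is $\NP$-hard to
approximate within some additive constant. If it is always exact and
$(D,\Gamma)$ is effective, the optimum can be computed to additive error $\eps$
in time polynomial in the input size and $1/\eps$.
\end{corollary}

\begin{proof}
Close $\Gamma$ under identification of arguments, so that every instance becomes
plain. Map $x\in D$ to the vector of all its monomials up to the largest total
degree occurring in $\Gamma$, including the monomial $1$. This is a Lipschitz
embedding, and it makes every cost function multilinear. It preserves $\opt$,
$\LP$ and effectiveness. Apply Theorem~\ref{thm:main}.
\end{proof}

Every function on a finite domain is a polynomial. Corollary~\ref{cor:poly} thus
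contains the alternative between the basic linear program and $\NP$-hardness
proved in~\cite{TZ}, which we have not used.

\paragraph*{Statement on the sources of the proof}

The overall plan resembles that of~\cite{Xia}, although no lemma of that paper is
invoked. The dividing line given by the basic linear program is that
of~\cite{TZ,KTZ}. Passing to a core in order to obtain constants, and aiming for a
two-point Max-Cut gadget, are the methods of~\cite{HKP,TZ} on finite domains;
Proposition~\ref{prop:core} is a version of the first for compact domains. The
correspondence between relaxed solutions and covers in Lemma~\ref{lem:cover} is
known; see~\cite{RT}. Replacing a variable by many copies to compare product
states with general states is used in~\cite{BH,Pid}. Gadgets whose value is an
unsquared distance between Bloch vectors appear in~\cite{KPTWY}. The new steps
are the recovery of signs and of a nonzero binary contraction from a symmetric
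cover, in Section~\ref{sec:covers}, and the minimal-dimension argument of
Section~\ref{sec:gap}. Apart from elementary convexity and compactness, the proof
relies only on Theorem~\ref{thm:maxcut} and on polynomial-time linear programming.

\appendix
\section{From product states to ground states}\label{sec:appendix}

\subsection{Hardness of the ground energy in the gap case}

\begin{theorem}
If $\cS$ is in the gap case, there is $\delta>0$ for which the following problem is
$\NP$-hard. Given a combination $H$ of interactions from $\cS$ with nonnegative
weights of total at most one, and a rational $\theta$, distinguish
$\lambda_{\min}(H)\le\theta$ from $\lambda_{\min}(H)\ge\theta+\delta$.
\end{theorem}

\begin{proof}
Let $K$ be the set of density matrices. By Theorem~\ref{thm:main}, the language
$(K,\Gamma)$ is hard. For an instance $I$, let $H_N$ be the Hamiltonian
corresponding to the plain instance $I_N$. Lemma~\ref{lem:cloud} gives
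$\lambda_{\min}(H_N)\le\opt_K(I)$. It suffices to show that
$\lambda_{\min}(H_N)\ge\opt_K(I)-o(1)$ as $N\to\infty$, uniformly in $I$.

Fix positive semidefinite matrices $M_1,\ldots,M_{d^2}$ that sum to the identity
and form a basis of the Hermitian matrices. Let $\sigma_1,\ldots,\sigma_{d^2}$ be
the dual basis for the trace pairing. Then $\tr\sigma_s=1$, and
$A=\sum_s\tr(A\sigma_s)M_s$ for every Hermitian $A$. Measure every qudit of a
ground state of $H_N$ with the measurement $\{M_s\}$. When qudit $(v,j)$ gives the
outcome $s$, put $x_{v,j}=\sigma_s$. Expanding each interaction in the tensor
basis formed by the $M_s$, and using \eqref{eq:cloud}, we obtain
\[
 \lambda_{\min}(H_N)=\mathbb E\,I_N(x)=\mathbb E\,I(\bar x)+O(1/N).
\]
Moving each $\bar x_v$ to a nearest point of $K$ gives
\[
 \mathbb E\,I(\bar x)\ge\opt_K(I)-O\Bigl(\max_v\mathbb E\dist(\bar x_v,K)\Bigr).
\]
The implied constants depend only on $\cS$ and the chosen measurement.

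Let $R$ be the largest operator norm of a $\sigma_s$. Fix a unit vector $\psi$,
and put $y_s=\langle\psi|\sigma_s|\psi\rangle$, so that
$\sum_sy_sM_s=|\psi\rangle\langle\psi|$. For $0\le t\le1/R$ we have
$e^{-ty_s}\le1-ty_s+t^2R^2$. The positive operator $T=\sum_se^{-ty_s}M_s$
therefore has norm at most $1+t^2R^2$. If $\rho_v$ is the reduced state of the $N$
copies of $v$, then
\[
 \mathbb E\,e^{-tN\langle\psi|\bar x_v|\psi\rangle}
 =\tr\bigl(\rho_vT^{\otimes N}\bigr)\le e^{Nt^2R^2}.
\]
For $0<\eta\le2R$, Markov's inequality with $t=\eta/(2R^2)$ gives
\[
 \Pr\bigl[\langle\psi|\bar x_v|\psi\rangle\le-\eta\bigr]\le e^{-N\eta^2/(4R^2)}.
\]
Take a union bound over a fixed, sufficiently fine net of unit vectors. With
probability tending to one, uniformly in $\rho_v$, all eigenvalues of $\bar x_v$
are at least $-2\eta$. Since $\tr\bar x_v=1$, this implies
$\dist(\bar x_v,K)=O(\eta)$. The distance is always bounded and $\eta$ is
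arbitrary, so $\mathbb E\dist(\bar x_v,K)\to0$ uniformly.
\end{proof}

\subsection{What remains}

The criterion of Theorem~\ref{thm:main} quantifies over all instances. For
effective $(D,\Gamma)$, a gap can be found by enumeration when one exists, but we
have not shown that exactness is decidable outside the families of
Corollary~\ref{cor:explicit}. Our reductions use variables of unbounded degree, so
they do not address the part of Question~2 in~\cite{KPTWY} that concerns spatial
geometry. In the exact case, the theorem says nothing about the true ground
energy. Finally, the choice of a minimal set in Section~\ref{sec:gap} uses finite
dimension. We do not know whether Corollary~\ref{cor:poly} extends to all
Lipschitz cost functions.

\end{document}
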